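\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{calculation}[theorem]{Calculation}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hx}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\rb}{\bar{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eb}{\bar{\varepsilon}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
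\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pr}{pr}

\title{Normalisations of crystalline deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and let $K$ be a $p$-adic field with ramification
index $e$. We show that the normalisation of a crystalline deformation ring
for $G_K$ need not be Cohen--Macaulay. For Hodge--Tate weights in $[0,h]$,
with $e=1$ or $h=1$, we find the exact range: the normalisations are
Cohen--Macaulay in all dimensions if and only if $eh\le p-1$. If
$\mu_p\not\subset K$ and $n\ge 10$, we also give $n$-dimensional potentially
crystalline counterexamples in every regular weight, and an irreducible
component of the reduced Emerton--Gee stack whose normalisation is not
Cohen--Macaulay.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $K$ be a finite extension of $\Q_p$, of degree
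$d$ and ramification index $e$. Let $E/\Q_p$ be a finite extension containing
the Galois closure of $K$, with ring of integers $\Oc$, uniformiser $\varpi$
and residue field $\F$. To a continuous representation
$\rb:G_K\to GL_n(\F)$, a Hodge type $\lambda$ and an inertial type $\tau$,
Kisin \cite{Kis08} attaches a reduced $\Oc$-flat quotient
$R^{\lambda,\tau}_{\rb}$ of the framed deformation ring $R^\square_{\rb}$. Its
points in characteristic zero are the potentially crystalline lifts of $\rb$ of
type $(\lambda,\tau)$. We omit $\tau$ when it is trivial. The generic fibres of
these rings are regular, but their singularities in characteristic $p$ are
poorly understood. The Cohen--Macaulay property is of particular interest,
because it is used to refine the isomorphisms $R[1/p]=\mathbb{T}[1/p]$ given by
patching to integral statements; see \cite{Sno}.

The rings themselves can fail to be Cohen--Macaulay when $n=2$ \cite{San}.
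There is, however, a good deal of evidence that normalising repairs this.
Snowden \cite{Sno} showed that slight modifications of two-dimensional ordinary
deformation rings have normal Cohen--Macaulay components. For $K$ unramified
and $p\ge 7$, Le Hung, M\'ezard and Morra \cite{LMM} showed that all
two-dimensional tamely potentially Barsotti--Tate deformation rings have
Cohen--Macaulay normalisation, and Kansal and Savoie \cite{KS} proved the same
for the irreducible components of the reduced Emerton--Gee stack for $GL_2$.
See \cite{HP,Bao} for further positive results when $n=2$ and $K=\Q_p$. For
general $n$ and Hodge--Tate weights in $[0,h]$, the ring $R^\lambda_{\rb}$ is
normal and Cohen--Macaulay if $e=1$ and $h<p-1$ \cite{FL,CHT}, or if $h=1$ and
$e<p-1$ \cite{Kis09,PR}.

This leaves the question of whether the normalisation
$\widetilde R^{\lambda,\tau}_{\rb}$ is always Cohen--Macaulay. We know of no
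earlier counterexample. We answer the question negatively and, in the two
families just mentioned, find exactly where the property breaks down.

\begin{theorem}\label{thm:main}
Let $h\ge1$, and suppose that $e=1$ or $h=1$.
\begin{enumerate}
\item Suppose that $eh\le p-1$. Then for every $n$, every $\rb$, and every
$\lambda$ with weights in $[0,h]$, the ring $\widetilde R^\lambda_{\rb}$ is
Cohen--Macaulay and $\widetilde R^\lambda_{\rb}/\varpi$ is normal.
\item Suppose that $eh\ge p$ and that $\F$ is large enough. Then there are a
$15$-dimensional $\rb$ and a $\lambda$ with weights in $[0,h]$ such that
$\widetilde R^\lambda_{\rb}$ does not satisfy Serre's condition $(S_3)$.
\end{enumerate}
\end{theorem}

The new case of part~(1) is $eh=p-1$. The weights in part~(2) are irregular,
but the failure also occurs in every regular weight, on the ordinary components
for trivial $\rb$. The study of these components for $n>2$ was proposed in
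\cite[\S1.3]{Sno}.

\begin{theorem}\label{thm:regular}
Suppose that $\mu_p\not\subset K$, that $n\ge 6+2\max(0,3-d)$, and that $\rb$
is trivial. Let $\chi_1,\dots,\chi_n:G_K\to 1+\varpi\Oc$ be potentially
crystalline characters whose Hodge--Tate weights decrease strictly at every
embedding, and let $(\lambda,\tau)$ be the type of $\bigoplus\chi_i$. Then the
normalisation of the irreducible component of $\Spec R^{\lambda,\tau}_{\rb}$
containing $\bigoplus\chi_i$ is not Cohen--Macaulay.
\end{theorem}

Every regular $\lambda$ occurs here with a tame $\tau$: divide crystalline
characters by the Teichm\"uller lifts of their reductions. Powers of the
cyclotomic character with exponents divisible by $p-1$ give examples with
$\tau$ trivial.

\begin{corollary}\label{cor:EG}
For $K$ and $n$ as in Theorem~\ref{thm:regular}, the reduced Emerton--Gee stack
$\Xc_{n,\red}$ has an irreducible component whose normalisation does not
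satisfy $(S_3)$.
\end{corollary}

We do not claim that the bounds on $n$ are optimal, and we do not determine the
analogue of Theorem~\ref{thm:main} when $e$ and $h$ both exceed $1$.

The closest earlier negative result is due to Vilonen and Xue \cite{VX}. With
ordinary deformation rings in mind, they showed that over $\mathbb{C}$ the
normalised null-cone of several copies of $\mathfrak{sl}_6$ does not have
rational singularities. Their proof uses the Borel--Weil--Bott theorem. We
instead find a hexagon of projective lines in the fibres of the resolutions
introduced by Kisin \cite{Kis09} and Geraghty \cite{Ger}. The hexagon is a
quiver Grassmannian; that curves of positive genus arise in this way is well
known (see \cite{Rei}). For Theorem~\ref{thm:main}(1) we use Kempf's method of
collapsing homogeneous bundles, which was brought to deformation rings by
Snowden \cite{Sno}, and we pass from the special fibre to $\Oc$ as Funck and
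Shotton do in \cite[\S2.2]{FS}. The vanishing theorem that we need comes from
the work of van der Kallen and Mathieu on $B$-modules.

Section~\ref{sec:res} introduces the resolutions and reduces our results to
three statements about them. The two that give counterexamples are proved in
section~\ref{sec:fibres}. The third is proved in section~\ref{sec:boundary},
apart from a cohomology calculation on a Grassmannian, which occupies
section~\ref{sec:cohom}.

\section{Resolutions of crystalline deformation rings}\label{sec:res}

We write $\eps$ for the cyclotomic character, which has Hodge--Tate weight $1$,
and $\eb$ for its reduction. A Hodge type $\lambda$ consists of integers
$\lambda_{\kappa,1},\dots,\lambda_{\kappa,n}$ for each embedding
$\kappa:K\to E$, and weights are always counted over all $\kappa$. Put
\[d_\lambda=\#\{(\kappa,i,j):\lambda_{\kappa,i}>\lambda_{\kappa,j}\}.\]
By \cite[Theorem~3.3.8]{Kis08}, if $R=R^{\lambda,\tau}_{\rb}$ is nonzero then it
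is equidimensional of dimension $1+n^2+d_\lambda$, and $R[1/p]$ is regular.

\subsection{Good resolutions}

By a \emph{good resolution} of $R$ we mean a projective morphism
$Y\to\Spec R$ such that $Y$ is $\Oc$-flat, $Y_\F=Y\otimes_\Oc\F$ is normal, and
$Y[1/p]\to\Spec R[1/p]$ is an open and closed immersion. Its \emph{closed
fibre} is the fibre over the closed point of $\Spec R$. Such a $Y$ is normal,
so $\Gamma(Y,\Oc_Y)$ is the normalisation of the union of those components of
$\Spec R$ that $Y$ covers. In particular it is a direct factor of
$\widetilde R$. Since $R$ is complete and local, the connected components of
$Y$, of $Y_\F$ and of the closed fibre correspond to one another.

\begin{lemma}\label{lem:small}
Let $A$ be an excellent normal domain satisfying $(S_3)$, and let
$\pi:Y\to\Spec A$ be proper and birational, with $Y$ normal and integral. If
$\pi$ is quasi-finite outside a closed subset of $Y$ of codimension at least
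$2$, then $H^1(Y,\Oc_Y)=0$.
\end{lemma}

\begin{proof}
Suppose not, and localise $A$ at a generic point $\mathfrak m$ of the support
of $H^1(Y,\Oc_Y)$. The fibre $C$ over $\mathfrak m$ is connected and of
positive dimension, so it has codimension at least $2$ in $Y$. Hence
$\dim A\ge3$ and $H^2_{\mathfrak m}(A)=0$. As $Y$ is normal,
$H^1_C(Y,\Oc_Y)=0$. On the punctured spectrum $U$ of $A$ we have
$\pi_*\Oc_Y=\Oc_U$ and $R^1\pi_*\Oc_Y=0$. Therefore
\[H^1(Y,\Oc_Y)\hookrightarrow H^1(Y\setminus C,\Oc_Y)=H^1(U,\Oc_U)
=H^2_{\mathfrak m}(A)=0,\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $Y$ be a connected good resolution, and suppose that $A=\Gamma(Y,\Oc_Y)$
satisfies $(S_3)$.
\begin{enumerate}
\item We have $H^1(Y,\Oc_Y)=0$ and $A/\varpi=\Gamma(Y_\F,\Oc_{Y_\F})$.
\item If the closed fibre $C$ has dimension one, then
$H^1(C_\red,\Oc_{C_\red})=0$.
\end{enumerate}
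\end{proposition}

\begin{proof}
The map $Y\to\Spec A$ is an isomorphism away from $Y_\F$. The scheme $Y_\F$ is
connected and normal, hence irreducible, and it surjects onto
$\Spec A/\varpi$. Its generic point thus maps to a prime of height one, over
which $Y\to\Spec A$ is an isomorphism because $A$ is normal. So
Lemma~\ref{lem:small} applies, and part~(1) follows. In part~(2) the functor
$H^2(Y,-)$ vanishes on coherent sheaves, so $H^1(Y,\Oc_Y)$ surjects onto
$H^1(C_\red,\Oc_{C_\red})$.
\end{proof}

\subsection{Resolution by flags}\label{sec:flags}

Let $\chi_1,\dots,\chi_q:G_K\to\Oc^\times$ be potentially crystalline
characters whose weights decrease strictly at every embedding. Let
$n=n_1+\dots+n_q$, and let $(\lambda,\tau)$ be the type of
$\bigoplus\chi_i^{\oplus n_i}$. Following \cite{Ger}, consider the scheme over
$R^\square_{\rb}$ of flags $0=F_0\subset\dots\subset F_q$ in the universal
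representation with $F_i/F_{i-1}$ of rank $n_i$. Let $Y^\ord$ be the closed
subscheme on which the flag is $G_K$-stable and $I_K$ acts on $F_i/F_{i-1}$ by
$\chi_i$.

\begin{lemma}\label{lem:ord}
Suppose that $\rb$ is a successive extension of characters, and that no ratio
of two of them (distinct or not) equals $\eb$. Then $Y^\ord$ is a good
resolution of $R^{\lambda,\tau}_{\rb}$.
\end{lemma}

\begin{proof}
Fix a closed point. Let $P\subset GL_n$ be the stabiliser of a lift of its
flag, with Levi quotient $M$, and let $\mathfrak u$ be the Lie algebra of the
unipotent radical in characteristic $p$. The completed local ring of $Y^\ord$
is formally smooth of relative dimension $\dim\mathfrak u$ over the ring of
$P$-valued lifts whose $i$th diagonal block is $\chi_i$ times an unramified
representation. The diagonal blocks deform freely, with $\dim M$ parameters.
Once they are lifted along a small extension, the obstruction to lifting to $P$
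lies in $H^2(G_K,\mathfrak u)$, which is zero by Tate duality and our
hypothesis. The lifts form a torsor under the space of cocycles
$Z^1(G_K,\mathfrak u)$, of dimension $(d+1)\dim\mathfrak u$. So the completed
local ring is formally smooth over $\Oc$ of relative dimension
$n^2+d\dim\mathfrak u=n^2+d_\lambda$. Thus $Y^\ord$ is flat and regular, and
$Y^\ord_\F$ is regular.

Choose $\gamma\in E[I_K]$ with the $\chi_i(\gamma)$ distinct. On $Y^\ord[1/p]$
we have $F_i=\ker\prod_{j\le i}(\gamma-\chi_j(\gamma))$. So the proper map
$Y^\ord[1/p]\to\Spec R^\square_{\rb}[1/p]$ is a monomorphism, and hence a closed
immersion.

At a closed point of $Y^\ord[1/p]$, suppose inductively that $F_{i-1}$ is
potentially crystalline. Then $W=\Hom(F_i/F_{i-1},F_{i-1})$ has positive
weights, and $H^2(G_K,W)=0$ because this holds for its reduction. The dimension
formula of \cite[\S3.8]{BK} gives $H^1_f(G_K,W)=H^1(G_K,W)$, so $F_i$ is
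potentially crystalline. It follows that $Y^\ord$ maps to
$\Spec R^{\lambda,\tau}_{\rb}$. By comparing dimensions, its image is a union of
irreducible components. These are disjoint after inverting $p$.
\end{proof}

\subsection{Resolution by finite flat models}\label{sec:kisin}

Suppose that $\lambda$ has weights in $\{0,1\}$. Crystalline representations
with such weights come from $p$-divisible groups \cite{Bre}. Kisin's moduli
space of finite flat models, denoted
$\mathcal{GR}^{\mathbf v,\mathrm{loc}}$ in \cite{Kis09}, is a surjective good
resolution of $R^\lambda_{\rb}$ and is Cohen--Macaulay. This is
\cite[(2.4.6) and (2.4.8)]{Kis09}, which rests on \cite{PR}.

We need the following special case of the description of its closed fibre in
\cite[\S2.1 and (2.4.6)]{Kis09}. Let $k$ be the residue field of $K$ and let
$f=[k:\F_p]$. Let $V$ be an $n$-dimensional $\F$-vector space, let $L=V[[u]]$,
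and let $\varphi$ be an $\F$-linear endomorphism of $V((u))$ that is semilinear
for $u\mapsto u^p$. Write $\langle\varphi M\rangle$ for the lattice spanned by
the image of a lattice $M$, and suppose that
$u^eL\subset\langle\varphi L\rangle\subset L$. Then $k\otimes_{\F_p}V((u))$ is
the \'etale $\varphi$-module of a finite flat representation $\rb$. For any
$\mu=(\mu_1,\dots,\mu_n)$ with $e\ge\mu_1\ge\dots\ge\mu_n\ge0$, there is a
$\lambda$ (obtained from the dual partition) for which the closed fibre is a
closed subscheme of a product of affine Grassmannians with the following
$\Fb$-points:
\begin{equation}\label{eq:kisin}
\{(M_j)_{j\in\Z/f}:\ \operatorname{inv}(M_j,\langle\varphi M_{j-1}\rangle)\le\mu
\text{ for all }j\}.
\end{equation}
Here the $M_j$ are lattices in $V_{\Fb}((u))$, $\operatorname{inv}$ is the
sequence of exponents of the elementary divisors, and $\le$ is the dominance
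order.

\subsection{Proofs of the main results}

The rest of the paper establishes the following properties of resolutions.

\begin{theorem}\label{thm:res}
In parts~(1) and~(2), suppose that $e=1$ or $h=1$.
\begin{enumerate}
\item Let $eh=p-1$ and let $\lambda$ have weights in $[0,h]$. After an
unramified extension of $E$, the ring $R^\lambda_{\rb}$ has a surjective good
resolution $Y$ such that $H^1(Y_\F,\Oc_{Y_\F})=0$ and
$\Gamma(Y_\F,\Oc_{Y_\F})$ is Cohen--Macaulay.
\item Let $eh\ge p$ and let $\F$ be large enough. There are a $15$-dimensional
$\rb$, a $\lambda$ with weights in $[0,h]$, and a connected good resolution of
$R^\lambda_{\rb}$ whose reduced closed fibre is a cycle of six projective lines.
\item In the situation of Theorem~\ref{thm:regular}, the scheme $Y=Y^\ord$ is
connected. The map from $Y_\F$ to its image in $\Spec R^{\lambda,\tau}_{\rb}$ is
birational, and is quasi-finite outside a closed subset of codimension at least
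$2$. Moreover $H^1(Y_\F,\Oc_{Y_\F})\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $eh<p-1$, part~(1) is known; we recall the argument in
Lemma~\ref{lem:hodge}(2). Let $eh=p-1$. We may make an unramified extension of
$E$ and take $Y$ as in Theorem~\ref{thm:res}(1). The finite
$R^\lambda_{\rb}$-module $H^1(Y,\Oc_Y)$ is then $\varpi$-divisible, and so is
zero. Hence $\widetilde R^\lambda_{\rb}/\varpi=\Gamma(Y_\F,\Oc_{Y_\F})$, which
is normal and Cohen--Macaulay. As $\varpi$ is a regular element, part~(1)
follows. A cycle of projective lines has arithmetic genus one, so part~(2)
follows from Theorem~\ref{thm:res}(2) and Proposition~\ref{prop:criterion}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular} and Corollary~\ref{cor:EG}]
Since $\eb\ne1$, the scheme $Y=Y^\ord$ is a good resolution by
Lemma~\ref{lem:ord}. It is connected, so $A=\Gamma(Y,\Oc_Y)$ is the
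normalisation of the component containing $\bigoplus\chi_i$. By
Theorem~\ref{thm:res}(3) and Lemma~\ref{lem:small}, the ring
$A'=\Gamma(Y_\F,\Oc_{Y_\F})$ does not satisfy $(S_3)$. If $A$ were
Cohen--Macaulay then $A'=A/\varpi$ by Proposition~\ref{prop:criterion}(1), and
$A'$ would be Cohen--Macaulay too. This proves the theorem.

For the corollary take $\chi_i=\eps^{(p-1)(n-i)}$. By birationality and
dimensions, $A'$ is the normalisation of an irreducible component of
$\Spec R^\lambda_{\rb}/\varpi$. Now $R^\lambda_{\rb}/\varpi$ is a versal ring for
the special fibre of the crystalline stack of type $\lambda$. As $\lambda$ is
regular, the reduced substack of this special fibre is a union of irreducible
components of $\Xc_{n,\red}$ \cite[\S4.8 and \S8.1]{EG}. Normalisation and the
condition $(S_3)$ are compatible with smooth base change and with completion of
excellent local rings. So the normalisation of one of these components fails
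$(S_3)$.
\end{proof}

\section{Fibres of the resolutions}\label{sec:fibres}

In this section we prove parts~(2) and~(3) of Theorem~\ref{thm:res}.

\subsection{The hexagon}\label{sec:hex}

Let $\nu_1,\nu_2,\nu_3\in\End(\F^3)$ be the projections onto the coordinate
axes. Let $\Hx$ be the variety of pairs of a line $\ell$ and a plane $H$ in
$\F^3$ with $\nu_i\ell\subset H$ for all $i$. Writing $\ell=\langle x\rangle$
and $H=y^\perp$, we have
\[\Hx=\{x_1y_1=x_2y_2=x_3y_3=0\}\subset\PP^2\times\PP^2.\]
This is a cycle of six lines: on three of them $x$ is a coordinate point, and
on the other three $y$ is. In particular
$H^1_{\text{\'et}}(\Hx_{\Fb},\Z/p)\ne0$.

We will use a presentation of $\Hx$ by a quiver without multiple arrows. Take
five copies of $\F^3$, and put
\[A=A_0\oplus A_1,\qquad B=B_1\oplus B_2\oplus B_3,\qquad V=A\oplus B.\]
Call a subspace \emph{graded} if it is the sum of its intersections with these
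five summands. Let $N:A\to B$ have blocks $N_{i0}=\nu_i:A_0\to B_i$ and
$N_{i1}=1:A_1\to B_i$. Consider graded subspaces $A'\subset A$ and
$B'\subset B$ with
\begin{equation}\label{eq:dim}
\dim A'_0=1,\qquad \dim A'_1=\dim B'_1=\dim B'_2=\dim B'_3=2.
\end{equation}
The condition $NA'\subset B'$ says that the four planes are equal to a single
plane $H$, and that $(A'_0,H)\in\Hx$. So the variety of such pairs with
$NA'\subset B'$ is $\Hx$.

\subsection{The case $e=1$ and $h\ge p$}

Choose five distinct unramified characters
$\alpha_0,\alpha_1,\psi_1,\psi_2,\psi_3:G_K\to\F^\times$ and put
$\beta_i=\eb\psi_i$. Let $G_K$ act on $A_j$ by $\alpha_j$ and on $B_i$ by
$\beta_i$. Choose nonzero classes $c_{ij}\in H^1(G_K,\beta_i\alpha_j^{-1})$,
and let $\rb$ be the extension of $A$ by $B$ with class $\sum c_{ij}N_{ij}$.
The character $\eb$ is ramified, and $\eb^2$ is either ramified or trivial, so
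$\rb$ satisfies the hypothesis of Lemma~\ref{lem:ord}. We form $Y^\ord$ for
\[(\chi_i)=(\eps^p,\eps^{p-1},\eps,1),\qquad (n_i)=(6,3,3,3).\]

\begin{calculation}\label{calc:flags}
The reduced closed fibre of $Y^\ord$ has $\Hx$ as a connected component.
\end{calculation}

\begin{proof}
Inertia acts on the graded pieces of a flag in the closed fibre by
$\eb,1,\eb,1$. Hence $F_1=F_2\cap B$ is a subrepresentation $B'$ of $B$, we have
$B\subset F_3$, and $F_2$ and $F_3$ have the same image $A'$ in $A$. Both $A'$
and $B'$ are graded. The subspace $F_2/B'$ is a splitting of the induced
extension of $A'$ by $B/B'$. Such a splitting exists if and only if
$NA'\subset B'$, and it is then unique. Conversely, a graded pair with
$\dim A'=3$, $\dim B'=6$ and $NA'\subset B'$ gives the flag
$B'\subset B'\oplus A'\subset B\oplus A'$. The dimensions of the graded pieces
of $A'$ and $B'$ are locally constant, and \eqref{eq:dim} picks out $\Hx$.
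\end{proof}

\subsection{The case $h=1$ and $e\ge p$}

Let $\Phi$ act on the five summands of $V$ by nonzero scalars with distinct
$f$th powers. Define $\varphi$ on $V((u))$ by
\[\varphi(b)=\Phi b\quad(b\in B),\qquad \varphi(a)=u(\Phi a+Na)\quad(a\in A).\]
Let $\mu$ have entries $p$, $p-1$, $1$, $0$ with multiplicities $3$, $3$, $3$,
$6$. As $e\ge p$, we are in the situation of section~\ref{sec:kisin}.

\begin{calculation}\label{calc:lattices}
The variety \eqref{eq:kisin} has $\Hx$ as a connected component.
\end{calculation}

\begin{proof}
We work over $\Fb$. Write $\varphi=\Theta\varphi_0$, where $\varphi_0$
substitutes $u^p$ for $u$ and $\Theta$ is linear. Then
$\Theta L=B[[u]]+uA[[u]]$, and modulo $u$ we have
$\Theta\equiv\Phi\pr_B$ and $u\Theta^{-1}\equiv\Phi^{-1}\pr_A$. A point $(M_j)$
of \eqref{eq:kisin} satisfies
\begin{equation}\label{eq:height}
u^pM_j\subset\Theta\langle\varphi_0M_{j-1}\rangle\subset M_j.
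\end{equation}

We first show that $uL\subset M_j\subset L$. Let $t$ be least with
$M_j\subset u^{-t}L$ for all $j$. If $x\in M_{j-1}$ has valuation $-t$, then
$\varphi(x)\in M_j$ has valuation at most $1-pt$. So $1-pt\ge-t$, and $t\le0$
because $p>2$. Next let $t$ be least with $u^tL\subset M_j$ for all $j$. By
\eqref{eq:height}, $u^{p+t}L\subset\langle\varphi_0M_{j}\rangle$ for all $j$.
As $\varphi_0$ multiplies the exponents of elementary divisors by $p$, we get
$pt\le p+t$, and so $t\le1$.

Thus $M_j=W_j+uL$ for a subspace $W_j\subset V$, and
$\langle\varphi_0M_j\rangle=W_j[[u]]+u^pL$. The two inclusions in
\eqref{eq:height} give
\[\Phi^{-1}\pr_AW_j\subset W_{j-1},\qquad \Phi\pr_BW_{j-1}\subset W_j.\]
Hence $W_j$ is stable under $\Phi^{-f}\pr_A$ and $\Phi^f\pr_B$, and is graded by
the choice of $\Phi$. The same inclusions, taken round the cycle $\Z/f$, now
show that $W_j=A'\oplus B'$ is independent of $j$. Write $M=M_j$, and restrict
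to the open and closed locus where \eqref{eq:dim} holds.

Since $\operatorname{inv}(M,\langle\varphi M\rangle)\le\mu$, the image of
$\langle\varphi M\rangle$ in $M/uM$ has dimension at most $6$. It contains the
$6$-dimensional space $B'$ and the classes of $uNa$ for $a\in A'$. This forces
$NA'\subset B'$. Conversely, if $NA'\subset B'$ then
\[\langle\varphi M\rangle=B'[[u]]+uA'[[u]]+u^pB[[u]]+u^{p+1}A[[u]].\]
Relative to $M$ this has exponents $0$, $1$, $p-1$, $p$ on $B'$, $A'$, $B/B'$,
$A/A'$ respectively, so $\operatorname{inv}(M,\langle\varphi M\rangle)=\mu$.
\end{proof}

Theorem~\ref{thm:res}(2) follows from Calculations~\ref{calc:flags}
and~\ref{calc:lattices}, on passing to the connected component of the
resolution that contains $\Hx$.

\subsection{The trivial representation}

Let $\mathfrak g=\mathfrak{gl}_{n,\F}$. Let $Z_0$ be the variety of tuples
$(F_\bullet,X_0,\dots,X_d)$, where $F_\bullet$ is a full flag, the
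$X_j\in\mathfrak g$ preserve it, and $X_1,\dots,X_d$ act by zero on its graded
pieces. This is a vector bundle over the flag variety, with a projective
morphism $\pi_0:Z_0\to\mathfrak g^{d+1}$.

\begin{calculation}\label{calc:trivial}
Let $c=\max(0,3-d)$ and suppose that $n\ge6+2c$. Then the stalk of
$R^1\pi_{0,*}\Oc_{Z_0}$ at the origin is nonzero.
\end{calculation}

\begin{proof}
We work over $\Fb$. The support of this sheaf is closed and stable under
scaling, so it is enough to show that it is nonempty. Let $Z'$ be the base
change of $Z_0$ to the strict henselisation of $\mathfrak g^{d+1}$ at a point
$X$. The ring $\Gamma(Z',\Oc_{Z'})$ is a finite product of strictly henselian
local rings, so $a\mapsto a^p-a$ is surjective on it. Proper base change and the
Artin--Schreier sequence therefore give
\[H^1_{\text{\'et}}(\pi_0^{-1}(X),\Z/p)=H^1_{\text{\'et}}(Z',\Z/p)
\hookrightarrow H^1(Z',\Oc_{Z'}).\]
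We construct an $X$ for which the group on the left is nonzero.

Write $\Fb^n$ as the sum of two copies $A$ and $B$ of $\Fb^3$, of planes
$M_i=\langle m_i,m_i'\rangle$ for $1\le i\le c$, and of $n-6-2c$ lines. Let
$X_0$ act on these summands by distinct scalars. For $c<i\le3$, give $X_{i-c}$
the block $\nu_i:A\to B$. For $i\le c$, give $X_1$ the blocks
\[A\to M_i,\quad x\mapsto x_im_i,\qquad\text{and}\qquad
M_i\to B,\quad m_i\mapsto b_i,\quad m_i'\mapsto0,\]
where $b_1,b_2,b_3$ is the standard basis of $B$. All other blocks of
$X_1,\dots,X_d$ are zero. These $d$ matrices are nilpotent, so the points of
$\pi_0^{-1}(X)$ are just the flags stable under all the $X_j$.

On this fibre the sequence of eigenvalues of $X_0$ on the graded pieces is
locally constant. Let $C$ be the open and closed subset on which they belong, in
order, to
\[B,\ B,\ M_1,\dots,M_c,\ A,\ B,\ M_1,\dots,M_c,\ A,\ A,\]
followed by the remaining lines in a fixed order. An $X_0$-stable flag of this
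kind amounts to a line $\ell$ inside a plane of $A$, a line inside a plane $H$
of $B$, and lines $\ell_i\subset M_i$. It is stable under $X_1,\dots,X_d$ if and
only if $H\oplus\bigoplus\ell_i\oplus\ell$ is. With $\ell=\langle x\rangle$ and
$H=y^\perp$, this means that $x_iy_i=0$ for $i>c$ and that
\[\bigl(x_i=0\text{ or }\ell_i=\langle m_i\rangle\bigr)\quad\text{and}\quad
\bigl(y_i=0\text{ or }\ell_i=\langle m_i'\rangle\bigr)\qquad\text{for }i\le c.\]
So $(\ell,H)$ defines a proper surjection $C_\red\to\Hx$ whose reduced fibres
are products of projective lines. As these are connected,
$H^1_{\text{\'et}}(\Hx,\Z/p)$ injects into $H^1_{\text{\'et}}(C,\Z/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}(3)]
The closed fibre of $Y$ is the whole flag variety, so $Y$ is connected. As
$\mu_p\not\subset K$, the maximal pro-$p$ quotient of $G_K$ is free of rank
$d+1$ \cite[(7.5.11)]{NSW}. We choose as generators a Frobenius element
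$\gamma_0$ and elements $\gamma_1,\dots,\gamma_d\in I_K$ that correspond under
class field theory to a $\Z_p$-basis of the principal units. A character of
$p$-power order is then unramified if and only if it kills
$\gamma_1,\dots,\gamma_d$. Writing $1+X_j$ for the image of $\gamma_j$
identifies $R^\square_{\rb}/\varpi$ with the completed local ring of
$\mathfrak g^{d+1}$ at the origin, and $Y_\F$ with the base change of $Z_0$ to
this ring. By flat base change and Calculation~\ref{calc:trivial},
$H^1(Y_\F,\Oc_{Y_\F})\ne0$.

The map $\pi_0$ is a closed immersion over the open set where $X_1^{n-1}\ne0$,
and it is finite over the open set where $X_0$ has distinct eigenvalues. The
locus in $Z_0$ where both conditions fail has codimension $2$. Since
$Y_\F\to Z_0$ is flat, the remaining assertions follow.
\end{proof}

\section{The special fibre when $eh=p-1$}\label{sec:boundary}

Throughout this section $e=1$ or $h=1$, and $eh=p-1$ unless we say otherwise.
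Thus $\eb^h$ is unramified. We call a mod $p$ representation \emph{purely
ramified} if none of its Jordan--H\"older factors is unramified.

\subsection{Torsion crystalline representations}

Let $\Cc$ be the category of finite subquotients of lattices in crystalline
representations with weights in $[0,h]$. It contains the finite unramified
representations. It is closed under sums, subquotients and tensor products with
unramified representations, and its objects killed by $p$ are closed under
duality. Two further remarks will be useful.

First, if $\lambda$ has weights in $[0,h]$, then the universal representation
over any finite quotient of $R^\lambda_{\rb}$ lies in $\Cc$. Indeed, the points
in characteristic zero are dense, so by Chevalley's lemma every open ideal
contains the intersection of the kernels of finitely many of them. Second, a
representation over $\F$ lies in $\Cc$ if its matrix coefficients are linear
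combinations of those of an $\F$-representation $T$ in $\Cc$. For it is then a
module over the image of $\F[G_K]$ in $\End(T)$, and so is a subquotient of a
power of $T$.

We write $H^1_\Cc(T)\subset H^1(G_K,T)$ for the subspace of classes whose
extension of $\F$ by $T$ lies in $\Cc$. The next lemma collects what we need
from the theories of Raynaud and Fontaine--Laffaille. We use it with any
coefficient field containing $E$.

\begin{lemma}\label{lem:hodge}
In the following statements all weights lie in $[0,h]$.
\begin{enumerate}
\item A crystalline representation $V$ has subrepresentations $V_1\subset V_2$
such that $V_1\otimes\eps^{-h}$ and $V/V_2$ are unramified and $V_2/V_1$ has
purely ramified reduction.
\item If $\rb$ is purely ramified, then $R^\lambda_{\rb}/\varpi$ is normal and
Cohen--Macaulay. If instead $eh<p-1$, this holds for every $\rb$.
\item If $r$ is crystalline and its reduction $\bar r$ is purely ramified, then
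$\dim H^1_\Cc(\bar r)$ is at most the number of nonzero weights of $r$.
\item If $\psi$ is an unramified mod $p$ character, then the image of
$H^1_\Cc(\psi)$ in $H^1(I_K,\psi)$ has dimension at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $h=1$, so that objects of $\Cc$ have finite flat models. By
\cite[3.3.2]{Ray}, over the strict henselisation of $\Oc_K$ a simple object has
only one model, with one exception: when $e=p-1$, the trivial module $\Z/p$ has
the two models $\Z/p$ and $\mu_p$. So a connected group scheme with connected
dual has purely ramified generic fibre. This gives~(1), with $V_1$ and $V_2$
coming from the multiplicative and connected parts of the $p$-divisible group.
By d\'evissage, models are also unique in both cases of~(2). Kisin's resolution
is then a proper monomorphism, hence an isomorphism, and~(2) follows from
section~\ref{sec:kisin}.

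Let $T$ be $\bar r$ or $\psi$, and let $\mathcal G$ be the model of $T$ that
receives a map from every other model \cite[2.2.3]{Ray}. A model of an extension
of $\F$ by $T$ is an extension of a model of $\F$ by a model of $T$. The point
$1\in\F$ extends to an $\Oc_K$-point, and its preimage is a torsor. Thus
$H^1_\Cc(T)$ lies in the image of $H^1_{\mathrm{fppf}}(\Oc_K,\mathcal G)$. By
the Euler characteristic formula of Mazur and Roberts \cite{MR}, that group has
order $\#H^0(G_K,T)\cdot\#\Omega_{\mathcal G}$, where $\Omega_{\mathcal G}$ is
the module of invariant differentials. In~(3), $\mathcal G$ is the
$\varpi$-torsion of the $p$-divisible group of $r$, so
$\dim_\F\Omega_{\mathcal G}$ is the number of nonzero weights. In~(4), we have
$\#\Omega_{\mathcal G}\cdot\#\Omega_{\mathcal G^\vee}=(\#\F)^d$, and the
unramified classes form a subgroup of $H^1_\Cc(\psi)$ of order
$\#H^0(G_K,\psi)$.

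Now suppose that $e=1$. Let $\Cc'$ be the category of finite subquotients of
lattices in those crystalline representations with weights in $[0,p-1]$ that
have no nonzero subrepresentation on which $I_K$ acts by $\eps^{p-1}$. By
\cite[\S\S5, 6, 8]{FL} (see also \cite{GL}), $\Cc'$ is anti-equivalent to a
Serre subcategory of the category of Fontaine--Laffaille modules, compatibly
with reduction of lattices. The computation of extensions of such modules, as
in \cite[Lemma~2.4.2]{CHT}, gives for $\F$-representations in $\Cc'$
\begin{equation}\label{eq:ext}
\dim\Ext^1_{\Cc'}(T,T')=\dim\Hom_{G_K}(T,T')+\#\{(\kappa,w,w'):w<w'\},
\end{equation}
where $w$ and $w'$ run over the $\kappa$-weights of $T$ and $T'$.

For~(1), take $V_1$ and $V/V_2$ to correspond to the parts of slopes $p-1$ and
$0$ in the contravariant crystalline module of $V$. The slopes of $V_2/V_1$ lie
strictly between these. So its Fontaine--Laffaille module modulo $p$ has no
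nonzero subquotient with all weights $0$ or all weights $p-1$, and its reduction
is purely ramified by \cite[Th\'eor\`eme~5.3]{FL}. In~(2), the representations
over finite quotients of $R^\lambda_{\rb}$ lie in $\Cc'$. If this ring is
nonzero then, by \eqref{eq:ext}, its tangent space modulo $\varpi$ has dimension
at most $n^2+d_\lambda$, so it is a power series ring over $\Oc$.

For~(3), write a nonsplit extension of $\F$ by $\bar r$ in $\Cc$ as a quotient
of a lattice $\Lambda$ in a crystalline representation $V$. The image of
$\Lambda\cap V_1$ is unramified, and must vanish since the extension is
nonsplit. So the extension comes from $V/V_1$ and lies in $\Cc'$, and
\eqref{eq:ext} applies. Finally $H^2(G_K,\psi)=0$ because $\eb$ is ramified,
so~(4) holds even for the whole of $H^1(G_K,\psi)$.
\end{proof}

Choose a closed subgroup $\Delta\subset I_K$ that maps isomorphically onto tame
inertia. All such subgroups are conjugate in $I_K$, so we may choose a Frobenius
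element $\sigma$ normalising $\Delta$. The character $\eps^h$ is trivial on
$\Delta$, and a mod $p$ representation $T$ is purely ramified if and only if
$T^\Delta=0$. Call a cocycle on $G_K$ \emph{normalised} if it vanishes on
$\Delta$ and on $\sigma$. By an \emph{evaluation} we mean a linear form on the
space of maps $I_K\to T$ that is a finite linear combination of coordinates of
values.

\begin{lemma}\label{lem:eval}
Let $T$ be either purely ramified or the trivial character. Suppose that for
every unramified character $\psi$ over $\Fb$ the image of
$H^1_\Cc(T\otimes\psi)$ in $H^1(I_K,T\otimes\psi)$ has dimension at most
$\delta$. Let $N$ be an unramified representation. After enlarging $\F$, there
are evaluations $\ell_1,\dots,\ell_\delta$ with the following property: a
normalised cocycle $\xi:G_K\to T\otimes N$ with class in $H^1_\Cc$ is zero if
the elements $(\ell_i\otimes1)(\xi)$ of $N$ are all zero.
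\end{lemma}

\begin{proof}
Normalised cocycles valued in $T\otimes\psi$ inject into
$H^1(I_K,T\otimes\psi)$. Indeed, if one restricts to the coboundary of $t$ then
$t\in T^\Delta=T^{I_K}$, so it vanishes on $I_K$ as well as on $\sigma$. Those
with class in $H^1_\Cc$ thus restrict injectively to a space of maps on $I_K$ of
dimension at most $\delta$. Choose the $\ell_i$ generically, so that they have
no common kernel on this space for each of the finitely many characters $\psi$
occurring in $N$.

Suppose that $\xi\ne0$, and let $N'$ be the least term of a composition series
of $N$ such that $\xi$ takes values in $T\otimes N'$. Projecting to the top
graded piece of $N'$ gives a nonzero normalised cocycle valued in some
$T\otimes\psi$. Its extension is a subquotient of that of $\xi$, so some
$\ell_i$ is nonzero on it.
\end{proof}

\subsection{The variety $Z$}\label{sec:Z}

Let $a,b,s,s'\ge0$, put $m=a+b$, and let $\bar U=\F^m$. Let
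\[X=GL(\bar U)\times\End(\bar U)^d\times\bar U^s\times(\bar U^*)^{s'}.\]
Define $Z\subset\Gr(a,\bar U)\times X$ to consist of the tuples
$(W,\Phi,(N_i),(v_i),(w_i))$ with
\[\Phi W=W,\qquad N_i\bar U\subset W\subset\ker N_i,\qquad v_i\in W,\qquad
w_i|_W=0.\]
It is open in a vector bundle over the Grassmannian, and is smooth of dimension
$m^2+dab+as+bs'$.

\begin{proposition}\label{prop:Z}
We have $H^i(Z,\Oc_Z)=0$ for $i>0$, and $\Gamma(Z,\Oc_Z)$ is Cohen--Macaulay.
\end{proposition}

We defer the proof to section~\ref{sec:cohom}.

\subsection{Proof of Theorem~\ref{thm:res}(1)}

Let $R=R^\lambda_{\rb}$ and let $(\rho,V)$ be the universal representation over
$R$. As $\Delta$ has pro-order prime to $p$, we have $V=U\oplus U'$, where
$U=V^\Delta$ and $U'$ is its unique $\Delta$-stable complement. Let their ranks
be $m$ and $n'$. After conjugating $\rb$, we may suppose that they reduce to
coordinate subspaces. They are then the graphs of matrices $t$ and $t'$ with
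entries in $\mathfrak m_R$, and this gives them bases. In these bases write
\[\rho(\gamma)=\begin{pmatrix}1+z(\gamma)&x(\gamma)\\y(\gamma)&r(\gamma)
\end{pmatrix}\quad(\gamma\in I_K),\qquad
\rho(\sigma)=\begin{pmatrix}\Phi&0\\0&r(\sigma)\end{pmatrix}.\]
The maps $x$, $y$ and $z$ vanish on $\Delta$. For any $g\in G_K$ we write $r(g)$
for the lower right block of $\rho(g)$.

\subsubsection*{The resolution}
For $a+b=m$, consider the closed subscheme of $\Gr(a,U)$ on which $W$ and
$W\oplus U'$ are $G_K$-stable and $I_K$ acts by $\eps^h$ on $W$ and trivially on
$V/(W\oplus U')$. Let $Y_a$ be the scheme-theoretic closure of its generic
fibre. After inverting $p$, the subspace $W$ is the $\eps^h$-eigenspace of
$I_K$: any eigenvector lies in $U$ and maps to zero in $V/(W\oplus U')$. So
$\coprod_aY_a[1/p]\to\Spec R[1/p]$ is a proper monomorphism. It is surjective on
closed points, as we may take $W=V_1$ and $W\oplus U'=V_2$ in
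Lemma~\ref{lem:hodge}(1). Since $R[1/p]$ is reduced and Jacobson, it is an
isomorphism.

Fix $a$ with $Y=Y_a$ nonempty. We must show that $Y_\F$ is normal and has the
two properties in the theorem. On $Y$ the map $r$ is the representation on
$(W\oplus U')/W$. It is crystalline at each closed point of $Y[1/p]$, of the
type $\lambda'$ obtained from $\lambda$ by removing $a$ copies of $h$ and $b$
copies of $0$ at each embedding. Its reduction $\bar r$ is purely ramified. We
obtain a local homomorphism from $R^{\lambda'}_{\bar r}$ to the image of $R$ in
$\Gamma(Y,\Oc_Y)$, since this image is reduced and $\Oc$-flat. Let $s$ be the
number of weights of $\lambda'$ that are less than $h$, and $s'$ the number that
are positive. Then
\begin{equation}\label{eq:count}
d_\lambda=d_{\lambda'}+dab+as+bs'.
\end{equation}

\subsubsection*{Generators modulo $\varpi$}
Let $\bar R$ be the image of $R$ in $\Gamma(Y_\F,\Oc_{Y_\F})$. On $Y_\F$ the maps
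$x(\gamma)$ and $z(\gamma)$ take values in $W$, while $y(\gamma)$ and
$z(\gamma)$ kill $W$. Multiplying matrices therefore gives, over $\bar R$ and
for $\gamma,\gamma'\in I_K$,
\begin{equation}\label{eq:cocycle}
\begin{aligned}
x(\gamma\gamma')&=x(\gamma')+x(\gamma)r(\gamma'),\\
y(\gamma\gamma')&=y(\gamma)+r(\gamma)y(\gamma'),\\
z(\gamma\gamma')&=z(\gamma)+z(\gamma')+x(\gamma)y(\gamma').
\end{aligned}
\end{equation}
Make $\bar U=\F^m$ into an unramified representation by letting $\sigma$ act by
the reduction $\bar\Phi$ of $\Phi$. Lemma~\ref{lem:eval} applies to
\[(T,N,\delta)=(\bar r^*,\bar U,s),\qquad(\bar r,\bar U^*,s'),\qquad
(\F,\End(\bar U),d).\]
Its hypothesis holds by Lemma~\ref{lem:hodge}(3), applied to unramified twists
of $r^*\otimes\eps^h$ and of $r$ at a closed point of $Y[1/p]$, and by
Lemma~\ref{lem:hodge}(4). Apply the resulting evaluations to $x\bar r^{-1}$, $y$
and $z$ respectively. We get $s$ vectors $v_i$, $s'$ covectors $w_i$ and $d$
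endomorphisms $N_i$ over $\bar R$. Together with $\Phi$ they define a morphism
$\Spec\bar R\to X$, with $X$ as in section~\ref{sec:Z}. Let
$\widehat\Oc_X$ be the completed local ring at the image of the closed point,
and put
\[S=\widehat\Oc_X\,\widehat\otimes_\F\,(R^{\lambda'}_{\bar r}/\varpi)[[t,t']],\]
where $t$ and $t'$ now stand for $2mn'$ variables.

We claim that the natural map $S\to\bar R$ is surjective. It suffices to show
that a homomorphism $\bar R\to\F[\eta]/(\eta^2)$ that kills $\mathfrak m_S$
gives the constant deformation of $\rb$. For such a homomorphism $t=t'=0$,
$r=\bar r$ and $\Phi=\bar\Phi$. Let $x'$, $y'$ and $z'$ be the coefficients of
$\eta$ in the upper right, lower left and upper left blocks of $\rho$, regarded
as functions on $G_K$. By \eqref{eq:cocycle} and the shape of $\rho(\sigma)$,
\[\begin{pmatrix}\bar U&x'\\0&\bar r\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}\bar r&y'\\0&\bar U\end{pmatrix}\]
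are representations of $G_K$. Their matrix coefficients are among those of
$\bar U$ and of the deformation, so they lie in $\Cc$. Dualising the first,
tensoring with $\bar U$ or $\bar U^*$, and pulling back along
$\F\to\End(\bar U)$, we see that the corresponding normalised cocycles in
$\bar r^*\otimes\bar U$ and $\bar r\otimes\bar U^*$ have classes in $H^1_\Cc$.
Their evaluations vanish because the $v_i$ and $w_i$ are constant. So $x'=y'=0$
by Lemma~\ref{lem:eval}. The last line of \eqref{eq:cocycle} now shows that $z'$
defines an extension of $\bar U$ by itself, and the same argument gives $z'=0$.
This proves the claim.

\subsubsection*{Comparison with $Z$}
By the claim, $Y_\F$ is a closed subscheme of $\Gr(a,\bar U)\times\Spec S$. By
construction it lies in $Z_S=Z\times_X\Spec S$. As $Z$ is smooth, the completed
local ring of $Z_S$ at a closed point is a power series ring over
$R^{\lambda'}_{\bar r}/\varpi$, up to a finite extension of $\F$. It is a normal
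domain by Lemma~\ref{lem:hodge}(2), and by \eqref{eq:count} its dimension is
\[(m^2+dab+as+bs')+({n'}^2+d_{\lambda'})+2mn'=n^2+d_\lambda.\]
Each irreducible component of $Y$ is proper and birational over a component of
$\Spec R$. So the local ring of $Y_\F$ at any closed point also has dimension
$n^2+d_\lambda$, and must equal that of $Z_S$. Every point of $Y_\F$ specialises
to a closed point. Hence $Y_\F$ is open and closed in $Z_S$, and is normal.

Finally, $\Spec S\to X$ is flat, and its closed fibre is Cohen--Macaulay by
Lemma~\ref{lem:hodge}(2). By Proposition~\ref{prop:Z} and flat base change,
$H^1(Z_S,\Oc_{Z_S})=0$ and $\Gamma(Z_S,\Oc_{Z_S})$ is Cohen--Macaulay. Both
properties pass to $Y_\F$. Thus $\coprod_aY_a$ is the required resolution. \qed

\section{Cohomology of sheaves on the Grassmannian}\label{sec:cohom}

It remains to prove Proposition~\ref{prop:Z}, and we may work over $\Fb$. Let
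$G=GL_m$, let $B$ be the lower triangular Borel subgroup, and let $P\supset B$
be the stabiliser of the span $W$ of the last $a$ basis vectors. We use the same
symbol for a representation of $B$ or $P$ and for the associated sheaf on $G/B$
or $G/P$. Dominant weights give globally generated line bundles.

Since $m$ may be large compared with $p$, we need vanishing results that hold in
every characteristic. For a weight $\mu=w\nu$ with $\nu$ dominant and $w$ of
minimal length, the \emph{dual Joseph module} $\mathsf P(\mu)$ is the $B$-module
of sections of the line bundle $\nu$ on the Schubert variety of $w$. Its
submodule of sections vanishing on the boundary is denoted $\mathsf Q(\mu)$. We
use the following facts.
\begin{enumerate}
\item[(a)] The $B\times B$-module $\Fb[B]$ has an exhaustive increasing
filtration with graded pieces $\mathsf P(\mu)\boxtimes\mathsf Q(-\mu)$
\cite{vdK89}; see also \cite{BP}.
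\item[(b)] The functor $\ind_B^P$ takes dual Joseph modules to dual Joseph
modules, and its higher derived functors vanish on them
\cite[Chapter~2]{vdK93}.
\item[(c)] The tensor product of a dual Joseph module, a dominant character, and
a $G$-module with a good filtration is filtered by dual Joseph modules
\cite{Mat}, \cite[Chapter~6]{vdK93}.
\item[(d)] We have $H^i(B,\mathsf P(\mu)\otimes\mathsf Q(\mu'))=0$ for all
$\mu,\mu'$ and $i>0$ \cite[Chapter~3]{vdK93}.
\end{enumerate}

\begin{lemma}\label{lem:vdk}
Let $B$ act on $\Fb[P]$ by conjugation, and let $\nu$ be dominant. Then
$H^i(G/B,\Fb[P]\otimes\nu)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Applying $\ind_B^P$ to the first action on $\Fb[B]$ gives $\Fb[P]$. By (a) and
(b), the $B\times B$-module $\Fb[P]$ is therefore filtered by modules
$\mathsf P(\mu)\boxtimes\mathsf Q(\mu')$. Restrict to the diagonal. By
\cite[I.4.10]{Jan},
\[H^i(G/B,\mathsf P(\mu)\otimes\nu\otimes\mathsf Q(\mu'))
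=H^i(B,\Fb[G]\otimes\mathsf P(\mu)\otimes\nu\otimes\mathsf Q(\mu')).\]
As $\Fb[G]$ has a good filtration, this vanishes for $i>0$ by (c) and (d). The
lemma follows because cohomology commutes with direct limits.
\end{proof}

\begin{calculation}\label{calc:Z}
We have $H^i(Z,\Oc_Z)=H^i(Z,\omega_Z)=0$ for $i>0$.
\end{calculation}

\begin{proof}
Put $Q=\bar U/W$ and
\[D=(Q\otimes W^*)^{\oplus d}\oplus(W^*)^{\oplus s}\oplus Q^{\oplus s'}.\]
Then $Z=G\times^P(P\times D^*)$, with $P$ acting on itself by conjugation. The
group $P$ is open in its Lie algebra $\mathfrak p$, and
$\omega_{G/P}\cong\det\mathfrak p$. So $\omega_Z$ is the pullback of $\det D$,
and the groups in question are
\[H^i\bigl(G/P,\ \Fb[P]\otimes\Sym(D)\otimes(\det D)^{j}\bigr),\qquad j=0,1.\]
The group $P$ acts on $D$ through $GL(Q)\times GL(W)$. For this Levi quotient,
the module $\Sym(D)\otimes(\det D)^j$ has a good filtration, by the Cauchy
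filtration of $\Sym(Q\otimes W^*)$ and the stability of good filtrations under
tensor products \cite[II.4.21]{Jan}. Each of its weights has its first $b$
coordinates nonnegative and its last $a$ coordinates nonpositive. So the graded
pieces have the form $\ind_B^P\nu$ with $\nu$ dominant for $G$. By the tensor
identity and Kempf's vanishing theorem on $P/B$,
\[H^i(G/P,\Fb[P]\otimes\ind_B^P\nu)=H^i(G/B,\Fb[P]\otimes\nu).\]
Now apply Lemma~\ref{lem:vdk}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
The projective morphism $Z\to X$ is finite over the open set where $\Phi$ has
distinct eigenvalues. Hence $Z\to\Spec\Gamma(Z,\Oc_Z)$ is proper and birational.
By Calculation~\ref{calc:Z} and Grothendieck duality, the dualising complex of
$\Gamma(Z,\Oc_Z)$ is $\Gamma(Z,\omega_Z)$ placed in a single degree
\cite[Lemma~2.1.4]{Sno}. So this ring is Cohen--Macaulay.
\end{proof}

\end{document}
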